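\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{mainresult}{Main Result}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qb}{\overline{\mathbb{Q}}_p}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\wh}{\widehat}
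\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}

\subjclass[2020]{Primary 57M12, 11R23; Secondary 57K10, 57Q10}
\keywords{Iwasawa theory, link, branched cover, Reidemeister torsion, arithmetic topology}

\begin{document}
\title{Greenberg's formula for $\Zp^{\,d}$-covers of links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $p$-torsion in the first homology of the layers $M_n$ of a branched $\Zp^{\,d}$-cover of a closed 3-manifold, where $d\geq 2$. We show that the Cuoco--Monsky-type formula of Tateno and Ueki holds with no assumption on the manifold, the link, or the layers. If the first Betti numbers are $O(p^n)$, and in particular if the layers are rational homology spheres, then the $p$-exponent of the torsion is eventually a polynomial in $p^n$ and $n$, as Greenberg conjectured for number fields. This condition on the growth of the Betti numbers is sharp: for all $p$ and $d$, we construct a cover of a link in $S^3$ whose Betti numbers are $O(p^{2n})$ and for which no such polynomial exists.
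\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}
Fix a prime number $p$ and an integer $d\geq 2$. In the analogy between knots and primes, a $\Zp^{\,d}$-extension of a number field corresponds to a tower of abelian branched covers of a link, and class groups correspond to the torsion of first homology groups. This paper is about the growth of that torsion.

Let $M$ be a closed connected oriented 3-manifold, $L\subset M$ a possibly empty link, and $X$ its exterior. Let $\Gamma\cong\Zp^{\,d}$ be written multiplicatively, and put $G_n=\Gamma/\Gamma^{p^n}$ and $\Lambda=\Zp[\![\Gamma]\!]$. A homomorphism $\tau:\pi_1(X)\to\Gamma$ with dense image defines $G_n$-covers $X_n\to X$ and their Fox completions $M_n\to M$. The system $(M_n\to M)_n$ is called a \emph{branched $\Zp^{\,d}$-cover} over $(M,L)$. Its Iwasawa module is $\cH=\varprojlim H_1(M_n;\Zp)$. We write $p^{e(V)}$ for the order of the $p$-primary torsion subgroup of $V$, $r(V)$ for the rank of a $\Zp$-module $V$, and $\beta_i$ for Betti numbers. For a finitely generated $\Lambda$-module $A$, the Iwasawa invariants of its $\Lambda$-torsion submodule are denoted by $\mu(A)$ and $\lambda(A)$ (see Section \ref{ss.modules}).

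The main theorem of Tateno and Ueki \cite[Main Result 1]{TU} is the formula
\begin{equation}\label{eq.CM}
e(H_1(M_n))=\mu p^{dn}+\lambda np^{(d-1)n}+\mu_1p^{(d-1)n}+O(np^{(d-2)n})
\end{equation}
under two assumptions: every $M_n$ is a rational homology 3-sphere ($\Q$HS$^3$), and $L$ does not decompose. The second assumption can hold only for $d\leq 2$, since a decomposition group is generated by a meridian and a longitude. Our first result removes both.

\begin{mainresult}[Theorem \ref{thm.general}, Corollary \ref{cor.rational}]\label{mr1}
Every branched $\Zp^{\,d}$-cover satisfies \eqref{eq.CM} with $\mu=\mu(\cH)$, some $\lambda\in\Z_{\geq0}$, and some $\mu_1\in\R$. If $d=2$, then $\mu_1\in\Q$. If $\cH$ is $\Lambda$-torsion, then $\mu_1\in\Q$ for every $d$, and
\[
\lambda=\lambda(\cH)-\lim_{n\to\infty}\beta_1(M_n)/p^{(d-1)n}.
\]
\end{mainresult}

We say that a sequence is \emph{of polynomial type} if, for $n\gg0$, it equals $f(p^n,n)$ for some $f\in\Q[U,V]$ with $\deg_Vf\leq1$. A cover satisfies \emph{Greenberg's formula} if $e(H_1(M_n))$ is of polynomial type with $f$ of total degree at most $d$. Tateno and Ueki proved this formula for towers of $\Q$HS$^3$'s over an integral homology sphere, under a non-vanishing condition on the Alexander polynomial \cite[Main Result 5]{TU}. They left open the case of a $\Q$HS$^3$ base, and asked for an example where the formula fails \cite[Section 10.4]{TU}. The next two results settle both problems. Note that $\beta_1(M_n)$ is eventually a polynomial in $p^n$ (Section \ref{ss.chain}).

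\begin{mainresult}[Theorem \ref{thm.greenberg}]\label{mr2}
If $\beta_1(M_n)=O(p^n)$, then Greenberg's formula holds. Thus, for $n\gg0$,
\[
e(H_1(M_n))=\mu p^{dn}+\lambda np^{(d-1)n}+\sum_{i=1}^{d-1}(\mu_ip^n+\lambda_in)p^{(d-1-i)n}+\nu,
\]
where $\mu,\lambda$ are as above and $\mu_i,\lambda_i,\nu\in\Q$. This applies whenever every $M_n$ is a $\Q$HS\,$^3$, and whenever $d=2$ and $\cH$ is $\Lambda$-torsion.

If $\beta_1(M_n)=O(p^{\delta n})$ with $2\leq\delta\leq d$, then the formula holds up to $O(np^{(\delta-1)n})$.
\end{mainresult}

In particular, the error term in the theorem of Tateno and Ueki is itself of polynomial type.

\begin{mainresult}[Theorem \ref{thm.counter}]\label{mr3}
For every $p$ and all $2\leq\delta\leq d$, there is a branched $\Zp^{\,d}$-cover of a link in $S^3$, derived from a $\Z^d$-cover, such that $\beta_1(M_n)\asymp p^{\delta n}$ and
\[
e(H_1(M_n))-(-1)^np(p-1)^2p^{(\delta-2)n}
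\]
is of polynomial type. Greenberg's formula fails for these covers.
\end{mainresult}

Behind Main Result \ref{mr1} is a statement of pure algebra. Put $I_n=\ker(\Lambda\to\Zp[G_n])$ and $A_{[n]}=A/I_nA$.

\begin{mainresult}[Lemma \ref{lem.rank}, Theorem \ref{thm.module}]\label{mr4}
For every finitely generated $\Lambda$-module $A$, there are an integer $0\leq\rho(A)\leq\lambda(A)$ and a real number $\mu_1$, rational if $d=2$, such that
\begin{align*}
r(A_{[n]})&=(\rank_\Lambda A)\,p^{dn}+\rho(A)p^{(d-1)n}+O(p^{(d-2)n}),\\
e(A_{[n]})&=\mu(A)p^{dn}+(\lambda(A)-\rho(A))\,np^{(d-1)n}+\mu_1p^{(d-1)n}+O(np^{(d-2)n}).
\end{align*}
\end{mainresult}

For Main Result \ref{mr2}, we use Reidemeister torsion and Poincar\'e duality to show that, up to a sequence of polynomial type, $e(H_1(M_n))$ is twice the $p$-adic volume of the lattice $H_1(M_n;\Zp)/\mathrm{torsion}$. We then compute this volume when the Betti numbers grow slowly. For Main Result \ref{mr3}, we realize a Hilbert--Kunz function by a single surgery in the exterior of a trivial link.

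Section 2 describes earlier work, and Section 3 collects the facts on $\Lambda$ that we need. Section 4 proves Main Result \ref{mr4}. Section 5 studies the chain complexes of the covers, and Section 6 deduces Main Results \ref{mr1} and \ref{mr2}. The examples are in Section 7.

\section{Backgrounds}
\subsection{Number theory}
Cuoco and Monsky \cite{CM} extended Iwasawa's class number formula to $\Zp^{\,d}$-extensions, and Monsky \cite{Mon89} found the term $\mu_1p^{(d-1)n}$. The underlying theorem on modules (Proposition \ref{prop.fine}) concerns torsion modules with quotients of rank $O(p^{(d-2)n})$. We prove Main Result \ref{mr4} by reduction to that theorem. For modules that need not be torsion, the leading term $\mu(A)p^{dn}$ was obtained by Liang and Lim \cite{LL}.

Greenberg's conjecture is recorded in \cite[Section 7]{CM} and remains open for number fields. Cuoco and Monsky observed that its module-theoretic version fails for $\Zp[\![T_1,T_2]\!]/(p,T_1^5-T_2^5)$ when $p\equiv\pm2 \bmod 5$. Our examples realize a variant of this module by a link. The analogue of the conjecture is known for function fields by Wan \cite{Wan}, for unramified towers of graphs by DuBose--Valli\`eres \cite{DV} and Kleine--M\"uller \cite{KlM}, and for ramified towers of graphs by Kataoka \cite{Kat}.

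\subsection{Topology}
For $\Zp$-covers of links, Iwasawa-type formulas are due to Hillman--Matei--Morishita \cite{HMM}, Kadokami--Mizusawa \cite{KM}, and Ueki \cite{Ueki}. The exact formula in \cite{TU} combines a theorem of Monsky with the order formula of Mayberry--Murasugi \cite{MM} and Porti \cite{Porti}, which requires finite homology groups and an integral homology sphere as base. We take from Porti the idea of factoring the Reidemeister torsion of a branched cover over the characters of the deck group. Le \cite{Le} and Raimbault \cite{Rai} studied the exponential growth rate of the whole torsion subgroup in abelian covers with non-zero Betti numbers. The reduction to the coinvariants of one module, and the use of volumes of homology lattices, are familiar from that setting.

\section{$p$-adic preparations}
\subsection{Constructible families}
Let $v$ be the valuation of $\Qb$ with $v(p)=1$. Let $\wh\Gamma=\bigcup_n\wh G_n$ be the group of characters $\Gamma\to\Qb^\times$ of finite order. Each $\chi\in\wh\Gamma$ extends to a ring homomorphism $\Lambda\to\Zp[\chi]\subset\Qb$.

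A \emph{flat} of dimension $k$ is a set $\{\chi\in\wh\Gamma\mid \chi|_\Delta=\psi\}$, where $\Delta$ is a closed subgroup with $\Gamma/\Delta\cong\Zp^{\,k}$ and $\psi\in\wh\Delta$. It has $p^{kn}$ elements in $\wh G_n$ for $n\gg0$. A finite Boolean combination $S$ of flats is called \emph{constructible}, and $\dim S\leq k$ means that finitely many flats of dimension $k$ cover $S$. If a flat $Y$ is not contained in a flat $Y'$, then $Y\cap Y'$ is a finite disjoint union of flats of dimension less than $\dim Y$. This and inclusion--exclusion give the following for a constructible set $S$.
\begin{itemize}
\item[(F1)] If $Y$ is a flat of dimension $k\geq1$, then $Y\cap S$ or $Y\setminus S$ has dimension $\leq k-1$.
\item[(F2)] If $S\neq\emptyset$, then $|S\cap\wh G_n|$ is eventually a polynomial in $p^n$ of degree $\dim S$.
\end{itemize}

\begin{prop}\label{prop.monsky}
Let $F\in\Lambda$.

{\rm (1) \cite[Lemma 1.5, Theorem 2.6]{Mon81}} The zero set $\{\chi\mid\chi(F)=0\}$ is a finite union of flats. It is a proper subset of $\wh\Gamma$ if $F\neq0$.

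{\rm (2) \cite[Theorem 5.6]{Mon81}} If $S$ is constructible, then the sum of $v(\chi(F))$ over the $\chi\in S\cap\wh G_n$ with $\chi(F)\neq0$ is of polynomial type.

{\rm (3) \cite[Lemma 2.6]{CM}} If $A$ is a finitely generated $\Lambda$-module, then one power of $p$ kills the torsion of $A\otimes_\Lambda\Zp[\chi]$ for all $\chi\in\wh\Gamma$. In particular, the non-zero values $\chi(F)$ have bounded valuation.
\end{prop}

A family $(P(\chi))_{\chi\in\wh\Gamma}$ of matrices over $\Qb$ is \emph{constructible} if $\wh\Gamma$ has a finite partition into constructible sets, on each of which $P(\chi)$ has constant size and each entry has the form $\chi(F)/\chi(F')$ with fixed $F,F'\in\Lambda$ and $\chi(F')\neq0$. Products, inverses, determinants, and the substitution $\chi\mapsto\chi^{-1}$ preserve this property. Partitioning according to the vanishing of minors and using Cramer's rule, we can choose constructible bases for kernels, images, and complements of constructible families. Proposition \ref{prop.monsky} (2), (3) give the following.

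\begin{cor}\label{cor.constr}
If $\phi:\wh\Gamma\to\Qb^\times$ is constructible, then $v\circ\phi$ is bounded and $\sum_{\chi\in\wh G_n}v(\phi(\chi))$ is of polynomial type.
\end{cor}

\subsection{Modules}\label{ss.modules}
Write $0\neq F\in\Lambda$ as $p^{\mu(F)}F_0$ with $p\nmid F_0$. Following \cite{CM}, let $\lambda(F)$ be the number of prime factors of $F_0 \bmod p$ in $\F_p[\![\Gamma]\!]$, counted with multiplicity, that are associate to $\sigma-1$ for some $\sigma\in\Gamma\setminus\Gamma^p$. For a module $A$, let $\mu(A),\lambda(A)$ be the invariants of the characteristic element of $\tor_\Lambda A$. They are additive in exact sequences of torsion modules. All modules are finitely generated, and $\dim$ of a module means Krull dimension. For $n\geq m$, put $\nu_{n,m}(x)=(x^{p^n}-1)/(x^{p^m}-1)$.

\begin{prop}[{\cite[Theorem 4.13]{CM}, \cite[Theorem 3.12]{Mon89}; see \cite[Section 5.1]{TU}}]\label{prop.fine}
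Let $N$ be a torsion $\Lambda$-module, $S\subset\Gamma\setminus\Gamma^p$ a finite, possibly empty set, and $m\geq0$. For $\sigma\in S$, let $N_\sigma\subset N$ be a submodule containing $(\sigma^{p^m}-1)N$. For $n\geq m$, put
\begin{equation}\label{eq.V}
V_n=N\Big/\Big(I_nN+\sum_{\sigma\in S}\nu_{n,m}(\sigma)N_\sigma\Big).
\end{equation}
If $r(V_n)=O(p^{(d-2)n})$, then
\[
e(V_n)=\mu(N)p^{dn}+\lambda(N)np^{(d-1)n}+\mu_1p^{(d-1)n}+O(np^{(d-2)n})
\]
for some $\mu_1\in\R$, which is rational if $d=2$.
\end{prop}

We also need two standard facts.

\begin{lem}\label{lem.standard}
Let $\Gamma'\cong\Zp^{\,c}$ and let $N$ be a module over $\Lambda'=\Zp[\![\Gamma']\!]=\Zp[\![T_1,\ldots,T_c]\!]$.

{\rm (1)} If $N$ is torsion-free, then it lies in a free module $F$ such that $F/N$ is killed by an element of $\Lambda'\setminus p\Lambda'$.

{\rm (2)} If $\dim N/pN\leq k$ with $0\leq k\leq c$, then each $H_i(\Gamma'^{p^n},N)$ is generated by $O(p^{kn})$ elements over $\Zp$.
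\end{lem}

\begin{proof}
(1) Take a basis of $N_{(p)}$ over the discrete valuation ring $\Lambda'_{(p)}$, and divide it by a common denominator of the coordinates of a generating set of $N$.

(2) A prime filtration reduces us to the case where $p$ is injective or zero on $N$. In the first case, $H_i(\Gamma'^{p^n},N)/p$ embeds in $H_i(\Gamma'^{p^n},N/pN)$. So assume $pN=0$. The groups in question are the Koszul homology of $N$ with respect to $T_1^q,\ldots,T_c^q$, where $q=p^n$. After a finite extension of $\F_p$ and a linear change of variables, we may assume that $N/(T_1,\ldots,T_k)N$ is finite. This changes the $T_i^q$ linearly, so it preserves the dimensions of the homology groups. Let $h$ denote the total dimension of Koszul homology of $N$. The usual long exact sequences give $h(\mathbf{x},y)\leq2h(\mathbf{x})$ and $h(\mathbf{x},yy')\leq h(\mathbf{x},y)+h(\mathbf{x},y')$. Hence $h(T_1^q,\ldots,T_c^q)\leq2^{c-k}q^kh(T_1,\ldots,T_k)$.
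\end{proof}

\section{Lemmas on $\Lambda$-modules}
\subsection{Rank estimates}
A prime ideal of $\Lambda$ is \emph{special} if it is generated by $\Phi_{p^k}(\sigma)$, where $\Phi_{p^k}$ is a cyclotomic polynomial, $k\geq0$, and $\sigma\in\Gamma\setminus\Gamma^p$. The zero set of such a prime $\p$ consists of $\deg\Phi_{p^k}=\lambda(\Lambda/\p)$ flats of dimension $d-1$, and $\p$ is the ideal of elements vanishing on any one of them. Every flat of dimension $d-1$ arises in this way. Let $\kappa(\p)$ be the residue field of $\p$, and put
\[
\rho(A)=\sum_{\p\text{ special}}\lambda(\Lambda/\p)\big(\dim_{\kappa(\p)}A\otimes_\Lambda\kappa(\p)-\rank_\Lambda A\big).
\]
The term in parentheses is the number of cyclic summands of $(\tor_\Lambda A)_\p$. Hence the sum is finite and $0\leq\rho(A)\leq\lambda(A)$.

\begin{lem}[{cf.~\cite[Section 3]{CM}}]\label{lem.rank}
We have $r(A_{[n]})=(\rank_\Lambda A)\,p^{dn}+\rho(A)p^{(d-1)n}+O(p^{(d-2)n})$.
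\end{lem}

\begin{proof}
The left side is the sum over $\chi\in\wh G_n$ of $\dim_{\Qb}A\otimes_{\Lambda,\chi}\Qb$. Apply Proposition \ref{prop.monsky} (1) to the minors of a presentation matrix. The summand equals $\rank_\Lambda A$ outside finitely many flats of dimension $d-1$. On a flat belonging to $\p$, it equals $\dim_{\kappa(\p)}A\otimes\kappa(\p)$ outside a set of dimension $\leq d-2$.
\end{proof}

\begin{lem}\label{lem.split}
Let $s=\rank_\Lambda A$. There are homomorphisms $\Lambda^s\overset{\alpha}{\to}A\overset{\phi}{\to}\Lambda^s$ whose composite is multiplication by an element $f\neq0$ with no special prime factor.
\end{lem}

\begin{proof}
Let $\mathcal S$ be the multiplicative set of such elements. It suffices to show that $\mathcal S^{-1}\Lambda$ is a principal ideal domain. Indeed, $\mathcal S^{-1}A$ then has a free summand of rank $s$, and we clear denominators. As $\Lambda$ is a UFD, we need only show that every prime $\mathfrak q$ of height $\geq2$ meets $\mathcal S$.

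If $\mathfrak q$ does not, then it contains two non-associate special prime elements $\Phi_{p^k}(\sigma)$ and $\Phi_{p^l}(\sigma')$. If $\sigma,\sigma'$ generate the same closed subgroup, then we may take $\sigma=\sigma'$ and $k\neq l$, so $p\in\mathfrak q\cap\mathcal S$. Otherwise $\sigma,\sigma'$ are independent over $\Zp$. Consider
\[
F=(\sigma^{p^k}-1)-p(\sigma'^{p^l}-1)\in\mathfrak q.
\]
Every $p$-power root of unity $\xi\neq1$ has $0<v(\xi-1)\leq1$. So $\chi(F)=0$ forces $\chi(\sigma^{p^k})=\chi(\sigma'^{p^l})=1$. The zero set of $F$ thus has dimension $d-2$, and $F\in\mathcal S$. Both cases give a contradiction.
\end{proof}

\subsection{Torsion estimates}
Write $x_n\approx y_n$ if $x_n-y_n=O(np^{(d-2)n})$. A sequence of $\Zp$-modules $V_n$ is \emph{moderate} if the torsion of $V_n$ is killed by $p^{O(n)}$, and \emph{negligible} if $V_n$ has $O(p^{(d-2)n})$ generators. The first property passes to submodules, and the second to submodules, quotients, and extensions. If both hold, then $e(V_n)\approx0$.

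\begin{lem}[{cf.~\cite[Theorem 2.8]{CM}}]\label{lem.moderate}
The sequence \eqref{eq.V} is moderate for every $\Lambda$-module $N$, torsion or not. In particular, so is $(N_{[n]})_n$.
\end{lem}

\begin{proof}
The maximal order of $\Q_p[G_n]$ lies in $p^{-dn}\Zp[G_n]$. Hence $p^{dn}$ kills the kernel of $V_n\to\bigoplus_{\chi\in\wh G_n}V_n\otimes_\Lambda\Zp[\chi]$. The value $\chi(\nu_{n,m}(\sigma))$ is $p^{n-m}$ or $0$. So $V_n\otimes\Zp[\chi]=(N/p^{n-m}N')\otimes\Zp[\chi]$, where $N'$ is a sum of some of the $N_\sigma$. Its torsion is killed by $p^{n-m+c}$, where $p^c$ is given by Proposition \ref{prop.monsky} (3) for the finitely many modules $N/N'$.
\end{proof}

\begin{lem}\label{lem.additive}
Let $0\to U_n\to V_n\to W_n\to0$ be exact sequences of $\Zp$-modules. Then $e(U_n)\leq e(V_n)\leq e(U_n)+e(W_n)$. If $(W_n)$ is moderate and $r(U_n)=O(p^{(d-2)n})$, then $e(V_n)\approx e(U_n)+e(W_n)$.
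\end{lem}

\begin{proof}
Use the exact sequence $0\to\tor U_n\to\tor V_n\to\tor W_n\to U_n\otimes\Q_p/\Zp$. If $p^k$ kills $\tor W_n$, then the image of the last map has order at most $p^{kr(U_n)}$.
\end{proof}

\subsection{Removing the rank assumption}
\begin{theorem}\label{thm.module}
For every $\Lambda$-module $A$, there is $\mu_1\in\R$, rational if $d=2$, such that
\[
e(A_{[n]})\approx\mu(A)p^{dn}+(\lambda(A)-\rho(A))\,np^{(d-1)n}+\mu_1p^{(d-1)n}.
\]
\end{theorem}

\begin{proof}
Take $\alpha,\phi,f$ as in Lemma \ref{lem.split}, and let $B$ be the torsion module $\coker\alpha$. Let $E$ be the image of $B$ in $\bigoplus_{\p\text{ special}}B\otimes\kappa(\p)$, and put
\[
B'=\ker(B\to E),\quad A'=\ker(A\to E),\quad D=(\Lambda/f\Lambda)^s,\quad D'=\Lambda^s/\phi(A').
\]
As $D'$ is a quotient of $D$, we have $\rho(D)=\rho(D')=0$. At a special prime $\p$, the element $f$ is a unit, so $(\tor_\Lambda A)_\p\cong B_\p$; also $E_\p=B\otimes\kappa(\p)$. At the other primes of height one, $E$ vanishes. It follows that $\mu(E)=0$ and $\rho(A)=\rho(B)=\rho(E)=\lambda(E)$, and that $\tor_\Lambda A\to E$ has pseudo-null cokernel. Thus $\mu(A')=\mu(A)$ and $\lambda(A')=\lambda(A)-\rho(A)$. The kernel--cokernel sequence of $\Lambda^s\to A'\to\Lambda^s$ is $0\to\tor_\Lambda A'\to B'\to D\to D'\to0$. Therefore
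\begin{equation}\label{eq.inv}
\mu(B')-\mu(D)+\mu(D')=\mu(A),\qquad \lambda(B')-\lambda(D)+\lambda(D')=\lambda(A)-\rho(A).
\end{equation}
Put $\ol A_n=\ker(A_{[n]}\to E_{[n]})$ and $\ol B_n=\ker(B_{[n]}\to E_{[n]})$. These are moderate. Since $\rho(B)=\rho(E)$, Lemma \ref{lem.rank} gives $r(\ol B_n)=O(p^{(d-2)n})$.

\smallskip\noindent\underline{Step 1: $e(E_{[n]})\approx0$.}
Choose $m\geq0$ and a finite set $S\subset\Gamma\setminus\Gamma^p$ of elements generating distinct closed subgroups, such that each special prime in the support of $B$ contains $\sigma^{p^m}-1$ for exactly one $\sigma\in S$. Let $E_\sigma\subset E$ be the kernel of $\sigma^{p^m}-1$. The sum of the $E_\sigma$ is direct. For each $\sigma$, the product $\prod_{\sigma'\neq\sigma}(\sigma'^{p^m}-1)$ kills $E/\bigoplus E_\sigma$. These products have no common factor modulo $p$. By Lemma \ref{lem.standard} (2), the maps
\begin{equation}\label{eq.Esum}
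\bigoplus_{\sigma\in S}H_i(\Gamma^{p^n},E_\sigma)\to H_i(\Gamma^{p^n},E)
\end{equation}
have negligible kernels and cokernels.

Write $\Gamma=\sigma^{\Zp}\times\Gamma_\sigma$. Then $E_\sigma$ is finitely generated and torsion-free over $\Zp[\![\Gamma_\sigma]\!]$. Embed it in a free module $F_\sigma$ by Lemma \ref{lem.standard} (1), and apply Lemma \ref{lem.standard} (2) to $F_\sigma/E_\sigma$. We find that $H_1(\Gamma_\sigma^{p^n},E_\sigma)$ is negligible, and that $H_0(\Gamma_\sigma^{p^n},E_\sigma)$ maps to a free $\Zp$-module with negligible kernel and cokernel. For $n\geq m$, the element $\sigma^{p^n}-1$ acts on $E_\sigma$ as zero, so the Koszul complex gives
\begin{equation}\label{eq.koszul}
(E_\sigma)_{[n]}=H_0(\Gamma_\sigma^{p^n},E_\sigma),\qquad H_1(\Gamma^{p^n},E_\sigma)=H_0(\Gamma_\sigma^{p^n},E_\sigma)\oplus H_1(\Gamma_\sigma^{p^n},E_\sigma).
\end{equation}
The torsion of a $\Zp$-module $V$ has $\dim_{\F_p}V/pV-r(V)$ generators. This number changes by $O(p^{(d-2)n})$ under maps with negligible kernel and cokernel. Hence the torsion of $E_{[n]}$ is negligible, and $e(E_{[n]})\approx0$ by Lemma \ref{lem.moderate}.

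\smallskip\noindent\underline{Step 2: the modules $\ol B_n$.}
Let $B_\sigma\subset B$ be the inverse image of $E_\sigma$. Define $V_n$ by \eqref{eq.V} with $N=B'$ and $N_\sigma=(\sigma^{p^m}-1)B_\sigma$. Note that $(\sigma^{p^m}-1)B'\subset N_\sigma\subset B'$. There is an exact sequence
\[
H_1(\Gamma^{p^n},E)\to B'_{[n]}\to\ol B_n\to0.
\]
On the summand $H_0(\Gamma_\sigma^{p^n},E_\sigma)$ in \eqref{eq.koszul}, the connecting map lifts an element to $B_\sigma$ and multiplies it by $\sigma^{p^n}-1$. The image of this summand is therefore the image of $\nu_{n,m}(\sigma)N_\sigma$. The other summand and the cokernel of \eqref{eq.Esum} are negligible. So we obtain surjections $V_n\to\ol B_n$ with negligible kernels. By Lemmas \ref{lem.moderate} and \ref{lem.additive}, we have $r(V_n)=O(p^{(d-2)n})$ and $e(\ol B_n)\approx e(V_n)$.

\smallskip\noindent\underline{Step 3: conclusion.}
Let $P_n$ be the kernel of $\phi:\ol A_n\to\Zp[G_n]^s$. The target is torsion-free, so $e(P_n)=e(\ol A_n)$. By Step 1 and Lemma \ref{lem.additive}, $e(\ol A_n)\approx e(A_{[n]})$. The kernel--cokernel sequence of $\Zp[G_n]^s\to\ol A_n\to\Zp[G_n]^s$ is
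\[
\ker(f\mid\Zp[G_n]^s)\to P_n\to\ol B_n\to D_{[n]}\to D'_{[n]}\to0.
\]
The first term is free of rank $r(D_{[n]})$, hence negligible. All the terms are moderate and have rank $O(p^{(d-2)n})$. Splitting the sequence into short ones and using Lemma \ref{lem.additive}, we obtain
\[
e(A_{[n]})\approx e(V_n)-e(D_{[n]})+e(D'_{[n]}).
\]
Proposition \ref{prop.fine} applies to each term on the right, and \eqref{eq.inv} gives the coefficients.
\end{proof}

\section{Estimates in $\Zp^{\,d}$-covers}
In this section and the next, $(M_n\to M)_n$ is any branched $\Zp^{\,d}$-cover over $(M,L)$.

\subsection{Chain complexes}\label{ss.chain}
Triangulate $M$ with $L$ as a full subcomplex, order the vertices, and lift this structure to each $M_n$. For each simplex $s$ of $M$, choose a compatible system $\wt s$ of lifts. If $s\subset L$, let $m_s\in\Gamma$ be the image of a fixed meridian of the component containing $s$; otherwise put $m_s=1$. The stabilizer of $\wt s$ in $G_n$ is generated by $m_s$. Thus the complex $C=\varprojlim C_*(M_n;\Zp)$ satisfies
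\[
C_i=\bigoplus_{\dim s=i}\big(\Lambda/(m_s-1)\big)\wt s,\qquad C_{[n]}=C_*(M_n;\Zp),\qquad H_1(C)=\cH.
\]
Put $C(\chi)=C\otimes_{\Lambda,\chi}\Qb$ and $H_i(\chi)=H_i(C(\chi))$. The $\wt s$ with $\chi(m_s)=1$ form a basis of $C(\chi)$, in which the boundary matrices are constructible. The natural maps give isomorphisms
\begin{equation}\label{eq.fourier}
C_*(M_n;\Qb)\cong\bigoplus_{\chi\in\wh G_n}C(\chi),\qquad H_i(M_n;\Qb)\cong\bigoplus_{\chi\in\wh G_n}H_i(\chi).
\end{equation}
The set $\Sigma=\{\chi\mid H_1(\chi)\neq0\}$ and the level sets of $\dim H_1(\chi)$ are constructible. By (F2), $\beta_1(M_n)$ is eventually a polynomial in $p^n$, of degree $\dim\Sigma$ if $\Sigma\neq\emptyset$.

\subsection{Reidemeister torsion}
Choose constructible families $h_i(\chi)$ of cycles representing bases of $H_i(\chi)$. For a lattice in a based $\Qb$-vector space, that is, the span over $\Zp$ or over the valuation ring $\cO$ of $\Qb$ of a second basis, let $\vol$ be the valuation of the determinant expressing the second basis in the given one. Using \eqref{eq.fourier} and the bases $h_i(\chi)$, put
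\[
R_i(n)=\vol\big(H_i(M_n;\Zp)/\mathrm{torsion}\big).
\]

\begin{prop}\label{prop.reg}
For every constructible choice of the bases, $e(H_1(M_n))-2R_1(n)$ is of polynomial type.
\end{prop}

\begin{proof}
Choose constructible families $b_i(\chi)$ in $C_i(\chi)$ whose boundaries form bases of $\partial C_i(\chi)$. The Reidemeister torsion
\[
t(\chi)=\prod_i\det\big(\partial b_{i+1}(\chi),h_i(\chi),b_i(\chi)\big)^{(-1)^{i+1}}
\]
is a constructible function with values in $\Qb^\times$, and is independent of the $b_i(\chi)$.

Form the same product for $C_*(M_n;\Qb)$, using the simplices of $M_n$ and $\Zp$-bases of the homology modulo torsion. If we take for $b_i$ lifts of a $\Zp$-basis of $\partial C_i(M_n;\Zp)$, then the $i$-th determinant has valuation $e(H_i(M_n))$. Only $H_1(M_n)$ has torsion, so the product has valuation $e(H_1(M_n))$.

Now pass to the bases given by \eqref{eq.fourier}. On chains, the change of basis has one block for each simplex $s$ of $M$, namely the character table of $G_n/\langle m_s\rangle$. These blocks cancel in the alternating product, because $M$ and each component of $L$ have Euler characteristic zero. The change of basis on homology gives
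\begin{equation}\label{eq.torsion}
e(H_1(M_n))=\sum_{\chi\in\wh G_n}v(t(\chi))-R_0(n)+R_1(n)-R_2(n)+R_3(n).
\end{equation}

Next, view linear forms $u$ on $C_i(\chi)$ and $w$ on $C_{3-i}(\psi)$ as cochains on $M_n$. The Alexander--Whitney formula gives
\[
\langle u\cup w,[M_n]\rangle=\sum_{g\in G_n}\chi\psi(g)\sum_{\dim s=3}\pm\,u(\text{front $i$-face of }\wt s)\,w(\text{back $(3-i)$-face of }\wt s).
\]
The first sum is $p^{dn}$ if $\psi=\chi^{-1}$ and $0$ otherwise. Each face of $\wt s$ has the form $\gamma\wt{s'}$ with $\gamma\in\Gamma$ independent of $n$. The basis dual to $h_i(\chi)$ is represented by a constructible family of cocycles. So, in these dual bases, the pairing between $H^i(M_n;\Qb)$ and $H^{3-i}(M_n;\Qb)$ has blocks $p^{dn}\Pi_i(\chi)$, where $\Pi_i$ is a constructible family of invertible matrices independent of $n$. By Poincar\'e duality, the pairing is unimodular on the duals of the homology lattices, whose volumes are $-R_i(n)$ and $-R_{3-i}(n)$. Hence
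\[
R_i(n)+R_{3-i}(n)=dn\,\beta_i(M_n)+\sum_{\chi\in\wh G_n}v(\det\Pi_i(\chi))\qquad(i=0,1).
\]
This is of polynomial type by Corollary \ref{cor.constr}, and so is the sum in \eqref{eq.torsion}. Since $R_0(n)$ is constant, the assertion follows.
\end{proof}

If every $M_n$ is a $\Q$HS$^3$, then $R_1(n)=0$, so $e(H_1(M_n))$ is already seen to be of polynomial type.

\subsection{The homology lattices}
Put $\cL_n=H_1(M_n;\Zp)/\mathrm{torsion}\subset\bigoplus_{\chi\in\wh G_n}H_1(\chi)$.

\begin{lem}\label{lem.lattice}
Let $\delta\geq1$. Suppose that $\Sigma$ is contained in the union of finitely many distinct subgroups $Y_j=\wh{\Gamma/\Delta_j}$ with $\Gamma/\Delta_j\cong\Zp^{\,\delta}$. Put $\Lambda^{(j)}=\Zp[\![\Gamma/\Delta_j]\!]$. For a suitable constructible choice of $h_1(\chi)$, there are a constructible set $Z$ of dimension $\leq\delta-1$ and $\Lambda$-homomorphisms $\theta_j:\cH\to E_j=(\Lambda^{(j)})^{r_j}$ with the following properties.

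{\rm (1)} The sets $Y_j\setminus Z$ are disjoint. For $\chi\in Y_j\setminus Z$, we have $\dim H_1(\chi)=r_j$, and the map $\cH\to H_1(\chi)$ is $\chi\circ\theta_j$ in the basis $h_1(\chi)$.

{\rm (2)} The cokernel $Q$ of $\cH\to\bigoplus_jE_j$ satisfies $\dim Q/pQ\leq\delta-1$.

{\rm (3)} The $\Zp$-module $\cL_n$ is generated by the image of $\cH$ and $d$ vectors $y_{a,n}=(p^ny_a(\chi))_{\chi\in\wh G_n}$. Here $y_a(\chi)\in H_1(\chi)$ is independent of $n$ and is zero for $\chi\notin Z$.
\end{lem}

\begin{proof}
The bases $\gamma_1,\ldots,\gamma_d$ of $\Gamma$ with no member in any $\Delta_j$ form a non-empty open subset of $\Gamma^d$. So there is such a basis with $\gamma_a=\tau(g_a)$ for edge loops $g_a$ in $M\setminus L$. Start with the set $Z$ consisting of the intersections $Y_i\cap Y_j$ $(i\neq j)$ and of all $\chi\in\bigcup Y_j$ with $\chi(\gamma_a)=1$ for some $a$. It has dimension $\leq\delta-1$.

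For $n'\geq n$, the group $\pi_1(X_n)$ is generated by $\pi_1(X_{n'})$ and the $g_a^{p^n}$, and it surjects onto $\pi_1(M_n)$. By compactness, $H_1(M_n;\Zp)$ is generated by the image of $\cH$ and the classes of the $g_a^{p^n}$. If $\wt g_a\in C_1$ is the lift of $g_a$, then $g_a^{p^n}$ lifts to $\nu_{n,0}(\gamma_a)\wt g_a$. Its image in $C_1(\chi)$ is $p^n\wt g_a$ if $\chi(\gamma_a)=1$, and $0$ otherwise. This proves (3).

The coordinates in $H_1(\chi)$ of a finite generating set of $\cH$ form a constructible family. By (F1), after enlarging $Z$, they are given on $Y_j\setminus Z$ by evaluating vectors of a fixed length $r_j$ over the fraction field of $\Lambda^{(j)}$. An element of $\Lambda^{(j)}$ vanishing on $Y_j\setminus Z$ is zero, by Proposition \ref{prop.monsky} (1). So these vectors define a $\Lambda$-homomorphism $\theta_j$ on $\cH$. Its image has rank $r_j$, since the image of $\cH$ spans $H_1(\chi)$ for $\chi\notin Z$ by (3). By Lemma \ref{lem.standard} (1), $\theta_j(\cH)$ lies in a free module $E_j$ and agrees with it after localization at $p\Lambda^{(j)}$. Enlarge $Z$ again so that a basis of $E_j$ evaluates to a basis of $H_1(\chi)$ for all $\chi\in Y_j\setminus Z$, and use this as the new $h_1(\chi)$. This proves (1).

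Finally, $\bigoplus E_j/pE_j$ is supported on the closures of the distinct primes $\ker(\Lambda\to\F_p[\![\Gamma/\Delta_j]\!])$, each of dimension $\delta$. At the $j$-th prime, the $E_i$ with $i\neq j$ vanish and $\theta_j$ is onto, so $Q$ vanishes. This proves (2).
\end{proof}

\section{Iwasawa-type formulas}
\subsection{The formula for arbitrary covers}
\begin{theorem}\label{thm.general}
Formula \eqref{eq.CM} holds with $\mu=\mu(\cH)$, $\lambda\in\Z_{\geq0}$, and $\mu_1\in\R$, where $\mu_1\in\Q$ if $d=2$. The module $\cH$ is $\Lambda$-torsion if and only if $\beta_1(M_n)=O(p^{(d-1)n})$. In that case, $\lambda=\lambda(\cH)-\lim\beta_1(M_n)/p^{(d-1)n}$.
\end{theorem}

\begin{proof}
Put $A=\coker(C_2\to C_1)$. There are exact sequences
\[
0\to H_1(M_n;\Zp)\to A_{[n]}\to(C_0)_{[n]}\to\Zp\to0,\qquad 0\to\cH\to A\to C_0\to\Zp\to0.
\]
Since $(C_0)_{[n]}$ is torsion-free, $e(H_1(M_n))=e(A_{[n]})$. Theorem \ref{thm.module} gives \eqref{eq.CM} with $\mu=\mu(A)$ and $\lambda=\lambda(A)-\rho(A)$. The module $C_0$ is free at the prime $p\Lambda$, so $\mu(A)=\mu(\cH)$. By Lemma \ref{lem.rank},
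\[
\beta_1(M_n)=(\rank_\Lambda\cH)\,p^{dn}+(\rho(A)-\rho(C_0))p^{(d-1)n}+O(p^{(d-2)n}).
\]
If $\cH$ is torsion, then $0\to\cH\to\tor_\Lambda A\to\tor_\Lambda C_0\to\Zp$ is exact. As $\Zp$ is pseudo-null, $\lambda(A)=\lambda(\cH)+\lambda(C_0)$. Each non-zero $m_s-1$ is a product of distinct special primes, so $\lambda(C_0)=\rho(C_0)$. Thus $\lambda=\lambda(\cH)-(\rho(A)-\rho(C_0))$.
\end{proof}

\begin{remark}
(1) Suppose that no meridian lies in $\ker\tau$, as is the case when $L$ does not decompose. For $n\gg0$, a meridian in $X_{n+1}$ maps to $p$ times a meridian in $X_n$. So $\cH=\varprojlim H_1(X_n;\Zp)$, and our $\mu,\lambda$ agree with those of \cite{TU} in their setting.

(2) For an unbranched $\Zp^{\,d}$-cover $(X_n\to X)_n$ of any finite CW complex, we may apply Theorem \ref{thm.module} to $\coker(C_{i+1}\to C_i)$. This gives a formula of the shape \eqref{eq.CM} for $e(H_i(X_n))$ in every degree $i$, without the rank assumptions of \cite[Main Result 3]{TU}.
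\end{remark}

\subsection{Greenberg's formula}
\begin{theorem}\label{thm.greenberg}
Let $1\leq\delta\leq d$ and suppose that $\beta_1(M_n)=O(p^{\delta n})$. There is $f\in\Q[U,V]$ with $\deg_Vf\leq1$ and $\deg f\leq d$ such that the following hold.

{\rm (1)} If $\delta=1$, then $e(H_1(M_n))=f(p^n,n)$ for $n\gg0$.

{\rm (2)} If $\delta\geq2$, then $e(H_1(M_n))=f(p^n,n)+O(np^{(\delta-1)n})$.
\end{theorem}

\begin{proof}
Since $e(H_1(M_n))=O(p^{dn})$ by Theorem \ref{thm.general}, the bound on $\deg f$ is automatic. The assertions are invariant under a shift of $n$, so we may replace $M$ by $M_k$, $L$ by its inverse image, and $\Gamma$ by $\Gamma^{p^k}$. This replaces the characters in $\Sigma$ by their restrictions. Now $\Sigma$ is covered by finitely many flats of dimension $\delta$, and for large $k$ these restrict to subgroups. So we may assume that Lemma \ref{lem.lattice} applies. By Proposition \ref{prop.reg}, it suffices to prove the corresponding assertions for $R_1(n)=\vol\cL_n$.

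\smallskip\noindent\underline{Proof of (1).}
The set $Z$ is finite, so $Z\subset\wh G_m$ for some $m$. Let $\sigma_j\in\Gamma$ generate $\Gamma/\Delta_j\cong\Zp$. For $n\geq m$, put
\[
\cE_n=\cL_m\oplus\bigoplus_jE_j/\nu_{n,m}(\sigma_j)E_j.
\]
Evaluation of $E_j$ at the characters in $Y_j\cap(\wh G_n\setminus\wh G_m)$ makes $\cE_n$ a lattice in $\bigoplus_{\chi\in\wh G_n}H_1(\chi)$. Its volume is computed by Vandermonde determinants:
\[
\vol\cE_n=R_1(m)+\frac12\sum_jr_j\cdot v(\operatorname{disc}\nu_{n,m}).
\]
Summing over the roots $\xi$ of $\nu_{n,m}$, we get
\[
v(\operatorname{disc}\nu_{n,m})=\sum_\xi\big(n-v(\xi^{p^m}-1)\big)=n(p^n-p^m)-(n-m)p^m.
\]
So $\vol\cE_n$ is of polynomial type.

Let $Q'$ be the cokernel of $\cH\to\cL_m\oplus\bigoplus_jE_j$. It is an extension of $Q$ by a quotient of $\cL_m$. Since $Q/pQ$ is finite, $Q'$ is finitely generated over $\Zp$. By Lemma \ref{lem.lattice}, $y_{a,n}=p^{n-m}y_{a,m}\in\cL_m$, so $\cL_n\subset\cE_n$. The finite group $\cE_n/\cL_n$ equals $Q'/N_n$, where
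\[
N_n=p^{n-m}\sum_a\Zp\,\ol y_{a,m}+\sum_j\nu_{n,m}(\sigma_j)\ol E_j
\]
and bars denote images in $Q'$.

In the finite $\Zp$-algebra $\Lambda/\operatorname{Ann}Q'$, we have $\sigma_j^{p^n}\equiv1 \bmod p^2$ for $n\gg0$. Then $\nu_{n+1,n}(\sigma_j)$ is $p$ times a unit of this algebra. As $\ol E_j$ is a $\Lambda$-submodule, it follows that $N_{n+1}=pN_n$ for $n\gg0$. Hence $N_n$ is eventually free of rank $r(Q')$, and $e(Q'/N_n)$ is eventually $r(Q')n$ plus a constant. Therefore $\vol\cL_n=\vol\cE_n+e(Q'/N_n)$ is of polynomial type.

\smallskip\noindent\underline{Proof of (2).}
We extend all lattices to $\cO$. Call a sequence of lattices \emph{tame} if its $n$-th term lies between $p^{k_n}$ and $p^{-k_n}$ times the standard lattice, with $k_n=O(n)$. Deleting $a_n$ coordinates preserves tameness and changes the volume by $O(na_n)$, since the difference is the volume of the kernel of the projection. If one tame lattice contains another and the quotient has $a_n$ generators, then their volumes also differ by $O(na_n)$.

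The sequence $\cL_n$ is tame. Indeed, under \eqref{eq.fourier}, $C_1(M_n;\cO)$ lies between the standard lattice and its multiple by $p^{dn}$. Moreover, the valuations of the entries of $(\partial b_2(\chi),h_1(\chi),b_1(\chi))$ and of its inverse are bounded below, by Corollary \ref{cor.constr}. The lattices
\[
\cE_n=\bigoplus_j(E_j)_{[n]}\subset\bigoplus_j\bigoplus_{\chi\in Y_j\cap\wh G_n}\Qb^{\,r_j}
\]
are also tame. They are given by character tables of $(\Z/p^n\Z)^\delta$, so $\vol\cE_n=\frac12\delta np^{\delta n}\sum_jr_j$.

Delete from $\cL_n$ and $\cE_n$ the $O(p^{(\delta-1)n})$ coordinates belonging to characters in $Z$. By Lemma \ref{lem.lattice} (1), (3), the resulting lattices satisfy $\cL'_n\subset\cE'_n$, and $\cE'_n/\cL'_n$ is a quotient of $Q_{[n]}\otimes\cO$. By Lemmas \ref{lem.lattice} (2) and \ref{lem.standard} (2), it has $O(p^{(\delta-1)n})$ generators. Hence $\vol\cL_n=\vol\cE_n+O(np^{(\delta-1)n})$.
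\end{proof}

\begin{cor}\label{cor.rational}
If $\cH$ is $\Lambda$-torsion, then $\mu_1\in\Q$ in \eqref{eq.CM}. If in addition $d=2$, then Greenberg's formula holds.
\end{cor}

\begin{proof}
By Theorem \ref{thm.general}, we may take $\delta=d-1$. Then $\mu_1$ is the coefficient of $U^{d-1}$ in $f$.
\end{proof}

\section{Examples}
\subsection{Torus links}
The correction to $\lambda(\cH)$ in Main Result \ref{mr1} is visible for simple links.

\begin{example}
Let $k=p^a>1$, let $L\subset S^3$ be the $(2,2k)$-torus link, and let $\tau$ be given by the abelianization. The characteristic element of $\cH$ is the Alexander polynomial $((t_1t_2)^k-1)/(t_1t_2-1)$, so $\lambda(\cH)=k-1$. The layer $M_n$ is the Brieskorn manifold with exponents $(k,p^n,p^n)$. For $n\geq a$, it is a circle bundle with Euler number $\pm k$ over a surface of genus $(k-1)(p^n-2)/2$ \cite[Section 7]{Milnor}. Thus $\beta_1(M_n)=(k-1)(p^n-2)$ and $e(H_1(M_n))=a$. This agrees with $\lambda=(k-1)-(k-1)=0$.
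\end{example}

\subsection{Non-Greenberg covers}
\begin{prop}\label{prop.example}
There are a $3d$-component link in $S^3$ and a branched $\Zp^{\,d}$-cover over it, derived from a $\Z^d$-cover, such that for $n\geq3$ and $q=p^n$,
\begin{align*}
\beta_1(M_n)&=(3d-2)q^d-3dq^{d-1}+2,\\
e(H_1(M_n))&=2(p^2+1)q^{d-1}-(p^3+p)q^{d-2}+dn+(-1)^np(p-1)^2q^{d-2}.
\end{align*}
\end{prop}

\begin{proof}
\underline{The link.} Let $U\subset S^3$ be the trivial link with $3d$ components. Its group is free on meridians $x_i,y_i,z_i$ $(1\leq i\leq d)$. Let $\tau$ send $x_i,y_i,z_i$ to $t_i$, where $t_1,\ldots,t_d$ is a basis of $\Gamma$. Put $\ell=p^2+1$ and
\[
g=(t_1-1)^\ell-(t_2-1)^\ell=\sum_uc_u\tau(u),
\]
where $c_u\in\Z$ and $u$ runs through finitely many words in $x_1,x_2$. Let $J\subset S^3\setminus U$ be a knot representing
\[
\prod_{i=1}^d\Big((y_ix_i^{-1})^p\prod_u(uz_ix_i^{-1}u^{-1})^{c_u}\Big)\in\ker\tau.
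\]
By changing crossings of $J$ with itself, we make it unknotted in $S^3$. Then $+1$ surgery on $J$ gives $S^3$ again and turns $U$ into a link $L$. Since $\tau$ is trivial on the meridian and the longitude of $J$, it induces a branched $\Zp^{\,d}$-cover $(M_n)_n$ over $(S^3,L)$. Put $G=G_n$, and let $N$ be the branched $G$-cover of $(S^3,U)$. Then $M_n$ is obtained from $N$ by surgery on the $|G|$ lifts of the framed knot $J$.

\smallskip\noindent\underline{The homology of $N$.}
By Fox calculus, the $G$-cover of the exterior of $U$ has first homology $\{(b_w)\in\Z[G]^{3d}\mid\sum_wb_w(\tau(w)-1)=0\}$, where $w$ runs through the free generators. The lifted meridians are the translates of $\nu_{n,0}(\tau(w))$ in the $w$-th coordinate, and these span the annihilator of $\tau(w)-1$. So $a_w=b_w(\tau(w)-1)$ gives an identification
\[
H_1(N)=\Big\{(a_w)\in\bigoplus_w(\tau(w)-1)\Z[G]\ \Big|\ \sum_wa_w=0\Big\}.
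\]
This is a direct summand of the abelian group $\Z[G]^{3d}$, of rank $3d(q^d-q^{d-1})-(q^d-1)$. A lift of $J$ has coordinates
\[
a_{x_i}=-(p+g)(t_i-1),\qquad a_{y_i}=p(t_i-1),\qquad a_{z_i}=g(t_i-1).
\]
They generate the ideal $(p,g)I_G$, where $I_G$ is the augmentation ideal. Let $\iota:\Z[G]\to H_1(N)$ be the map given by the lifts of $J$. Its kernel is generated by the sum of all elements of $G$. The cokernels of an integer matrix and of its transpose have isomorphic torsion. Transposing $\Z[G]\to\Z[G]^{3d}$ and applying the involution of $\Z[G]$, we get
\[
T:=\tor_\Z\coker\iota\cong\tor_\Z\big(\Z[G]/(p,g)I_G\big)=I_G/(p,g)I_G=\mathfrak m/g\mathfrak m,
\]
where $\mathfrak m$ is the maximal ideal of $\F_p[G]=\F_p[T_1,\ldots,T_d]/(T_1^q,\ldots,T_d^q)$ and $T_i=t_i-1$. For $n\geq3$ we have $q>\ell$, so $g\neq0$ in $\F_p[G]$ and $g\mathfrak m$ has codimension one in $g\F_p[G]$. Therefore $e(T)=\dim_{\F_p}\F_p[G]/(g)$.

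\smallskip\noindent\underline{The surgery.}
Let $Y\subset N$ be the exterior of the lifts of $J$, and let $W\subset H_1(Y)$ be generated by their meridians, so that $H_1(Y)/W=H_1(N)$. By the exact sequence of $(N,Y)$ and Poincar\'e duality, $W$ is the cokernel of the transpose of $\iota$. So $W$ has rank one and torsion isomorphic to $T$. The projection $H_1(Y)\to H_1(S^3\setminus J)=\Z$ sends each of these meridians to $1$, and hence identifies $W/\mathrm{torsion}$ with $\Z$. It also sends each surgery curve to $1$. The surgery curves define a lift $\Z[G]\to H_1(Y)$ of $\iota$, and the snake lemma gives an exact sequence
\[
\ker\iota\to W\to H_1(M_n)\to\coker\iota\to0.
\]
The generator of $\ker\iota$ maps to $|G|$ in $W/\mathrm{torsion}$. So the image of $W$ in $H_1(M_n)$ is finite of order $|G||T|$. Hence $\beta_1(M_n)=\beta_1(N)-(q^d-1)$ and $e(H_1(M_n))=dn+2e(T)$.

\smallskip\noindent\underline{The count.}
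Write $q=a\ell+b$ with $0\leq b<\ell$. The ring $\F_p[T_1,T_2]/(T_1^\ell-T_2^\ell)$ is free over $\F_p[T_1]$ with basis $T_2^j$ $(0\leq j<\ell)$. Its ideal $(T_2^q)$ is spanned by the $T_1^{a\ell}T_2^j$ with $j\geq b$ and the $T_1^{(a+1)\ell}T_2^j$ with $j<b$. The quotient by $(T_1^q,T_2^q)$ thus has dimension $(\ell-b)(q-b)+bq$, and
\[
e(T)=q^{d-2}\big(\ell q-b(\ell-b)\big).
\]
Since $p^2\equiv-1 \bmod\ell$, the product $b(\ell-b)$ is $p^2$ for even $n$ and $p^3-p^2+p$ for odd $n$. This gives the stated formula.
\end{proof}

\subsection{Sharpness of the Betti number condition}
We now increase $d$ while keeping the Betti numbers fixed.

\begin{lem}\label{lem.surgery}
Consider a branched $\Zp^{\,d}$-cover over $(M,L)$ and a framed knot $J\subset M\setminus L$ with $\tau(J)=1$. For all large $k$, the $1/p^k$ surgery on $J$ replaces $H_1(\chi)$ by its quotient by the class of a lift of $J$, simultaneously for all $\chi\in\wh\Gamma$.
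\end{lem}

\begin{proof}
Let $Y$ be the exterior of $J$ in $M$, and $Y_n$ its inverse image in $M_n$. Define $H_1(Y;\chi)$ and $H_1(\partial Y;\chi)$ as in Section \ref{ss.chain}. The torus $\partial Y$ lifts to every layer, so $H_1(\partial Y;\chi)$ has a basis consisting of a meridian $\mathsf m$ and a longitude $\mathsf l$. The kernel of $H_1(\partial Y_n;\Qb)\to H_1(Y_n;\Qb)$ is Lagrangian, so the dimensions of its $\chi$-part and its $\chi^{-1}$-part add up to $2$. They are equal, as $\chi$ and $\chi^{-1}$ are conjugate over $\Q_p$. Hence $\mathsf m,\mathsf l$ span a line in $H_1(Y;\chi)$.

Where both are non-zero, their ratio is a constructible function of $\chi$, and so has bounded valuation by Corollary \ref{cor.constr}. Thus, for large $k$, the class $\mathsf m+p^k\mathsf l$ spans this line for every $\chi$. After surgery, the homology is therefore $H_1(Y;\chi)/\langle\mathsf m,\mathsf l\rangle=H_1(\chi)/\langle J\rangle$.
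\end{proof}

\begin{prop}\label{prop.add}
Let $(M_n)_n$ be the branched $\Zp^{\,d}$-cover over $(S^3,L)$ defined by $\tau$. There is a knot $K\subset S^3\setminus L$ such that the branched $\Zp^{\,d+1}$-cover $(M_n^+)_n$ over $(S^3,L\cup K)$ defined by $\tau^+=(\tau,\operatorname{lk}(\,\cdot\,,K))$ has the following properties: $\beta_1(M_n^+)=\beta_1(M_n)$ for all $n$, and $e(H_1(M_n^+))-e(H_1(M_n))$ is of polynomial type.
\end{prop}

\begin{proof}
We mark the objects attached to $\tau^+$ by a plus sign. Start with any knot $K$. Let $x,g_1,\ldots,g_s$ generate the group of $L\cup K$, where $x$ is a meridian of $K$. The commutator $[x,g_a]$ lifts to the cycle $(1-\tau^+(g_a))\wt x+(\tau^+(x)-1)\wt g_a$. If $\chi(\tau^+(x))\neq1$, then these $s$ cycles form a basis of the $\chi$-twisted cycles of the bouquet on $x,g_1,\ldots,g_s$. Hence they span $H_1^+(\chi)$.

Represent $[x,g_a]=x\cdot g_ax^{-1}g_a^{-1}$ by the boundary $J_a$ of a disc in $S^3\setminus L$, made of two small meridian discs of $K$ and a thin band along $g_a$. We take these $s$ discs disjoint. Apply Lemma \ref{lem.surgery} to $J_1,\ldots,J_s$ in turn. The surgeries amount to twists along the discs, so they preserve $(S^3,L)$ and only change $K$. They also preserve the values of $\tau^+$ on meridians. For the new knot $K$, we have $H_1^+(\chi)=0$ whenever $\chi(\tau^+(x))\neq1$.

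The remaining characters are those of $\Gamma$. For these, $C^+(\chi)=C(\chi)$ when we use the same triangulation for both covers, and we choose the same bases $h_1(\chi)$. So $M_n^+\to M_n$ is an isomorphism on rational first homology. It is onto on fundamental groups, being the quotient by a cyclic group with a fixed point. Hence it identifies $\cL_n^+$ with $\cL_n$, and $R_1^+(n)=R_1(n)$. Proposition \ref{prop.reg} completes the proof.
\end{proof}

\begin{theorem}\label{thm.counter}
Let $2\leq\delta\leq d$. There is a branched $\Zp^{\,d}$-cover of a $(d+2\delta)$-component link in $S^3$, derived from a $\Z^d$-cover, such that $\beta_1(M_n)\asymp p^{\delta n}$ and $e(H_1(M_n))-(-1)^np(p-1)^2p^{(\delta-2)n}$ is of polynomial type. No $f\in\R[U,V]$ satisfies $e(H_1(M_n))=f(p^n,n)$ for all large $n$.
\end{theorem}

\begin{proof}
Use Proposition \ref{prop.example} with $\delta$ in place of $d$, and then apply Proposition \ref{prop.add} $d-\delta$ times. The resulting sequence is given by two different polynomials for large even and large odd $n$. The last assertion follows, since a non-zero polynomial vanishes at $(p^n,n)$ for only finitely many $n$.
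\end{proof}

\begin{remark}
(1) All layers of the $\Zp^{\,2}$-cover of the Hopf link are $S^3$. By Proposition \ref{prop.add}, towers of $\Q$HS$^3$'s therefore exist for every $d\geq2$.

(2) Theorems \ref{thm.greenberg} and \ref{thm.counter} determine which growth rates of the Betti numbers force Greenberg's formula. They do not determine the largest possible deviation from it. For $\delta\geq2$, Theorem \ref{thm.greenberg} gives the bound $O(np^{(\delta-1)n})$, while our examples oscillate by a multiple of $p^{(\delta-2)n}$. We also do not know whether $\mu_1$ can be irrational when $d\geq3$ and $\cH$ is not torsion.
\end{remark}

\end{document}
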